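# An elementary proof that Pólya ensembles correspond to Pólya frequency functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Förster, Kieburg and Kösters proved that a weight defines a Pólya ensemble of $n\times n$ Hermitian or complex matrices exactly when it is a Pólya frequency function of order $n$, after a logarithmic change of variable in the complex case. Their proof uses group integrals and harmonic analysis on matrix spaces. We give a short, self-contained proof that uses only calculus and determinants. It covers both cases at once, and it also gives their sufficient condition for the remaining matrix classes.

## 1. The theorem and what is new

Fix $n\ge2$; the case $n=1$ is trivial. Write
$$\Delta(a)=\prod_{i<j}(a_j-a_i),\qquad C_k=\{x\in\mathbb R^k: x_1<\dots<x_k\}.$$
A measurable function $f:\mathbb R\to\mathbb R$ is a *Pólya frequency function of order $n$*, or $\mathrm{PF}_n$, if
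$$\det[f(x_i-y_j)]_{i,j=1}^k\ge0\qquad\text{for all }1\le k\le n\text{ and }x,y\in C_k .$$

We consider two settings:

- **Hermitian matrices** $H_2$: put $I=\mathbb R$ and $D=-\frac{d}{da}$.
- **Complex matrices** $G=\mathrm{GL}(n,\mathbb C)$: put $I=(0,\infty)$ and $D=-a\frac{d}{da}$.

Call $\omega:I\to[0,\infty)$ *admissible* if it is $n-1$ times differentiable and
$$\int_I(1+|a|)^{n-1}\,|D^j\omega(a)|\,da<\infty\qquad(0\le j\le n-1).\tag{1}$$
These are the classes $L^1_{H_2}(\mathbb R)$ and $L^1_G(\mathbb R_+)$ of [FKK]. The weight $\omega$ *gives rise to a Pólya ensemble* if
$$P(a)=\Delta(a)\det[D^{j-1}\omega(a_i)]_{i,j=1}^n\tag{2}$$
is a positive multiple of a probability density on $I^n$. The ensemble is then the invariant random matrix whose eigenvalues (for $H_2$) or squared singular values (for $G$) have this density.

The main result of [FKK], which gives these ensembles their name, is the following.

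**Theorem 1** ([FKK, Theorem 2.9]). *Let $\omega\ne0$ be admissible for the setting in question.*

1. *$\omega$ gives rise to a Pólya ensemble on $H_2$ if and only if $\omega$ is $\mathrm{PF}_n$.*
2. *$\omega$ gives rise to a Pólya ensemble on $G$ if and only if $e^{-x}\omega(e^{-x})$ is $\mathrm{PF}_n$.*

### Previous work

For weights that define an ensemble in every dimension, part 1 goes back to Pickrell [Pi] and Olshanski and Vershik [OV]. For fixed $n$, the only proof I know is the original one.

The hard direction is "only if". In [FKK] it is deduced from two group integral identities, one for each setting (Theorem 2.13 there). Their proofs use:

- the Harish-Chandra–Itzykson–Zuber and Gelfand–Naimark integrals;
- the factorization of the matrix Fourier and spherical transforms of a Pólya ensemble;
- Fourier inversion on $H_2$ and spherical inversion on $G$, each after a regularization.

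This yields the minors of size $n$. A further limiting argument (Lemma 4.1 there, later generalized by Khare [Kh]) yields the smaller minors. The "if" direction is quoted from Karlin [K1], and the normalization comes from the transforms.

### What is new

The contribution is a proof of Theorem 1, under the same hypotheses, that needs none of these tools and no result of [FKK].

Pólya's classical Wronskian criterion [Po] gives the $\mathrm{PF}_n$ property when certain determinants of *every* size $k\le n$ are *strictly* positive. See [K2, Chapter 2], and [S, Appendix C] for a recent application to translation kernels. A Pólya ensemble supplies only a weak inequality, at the single size $n$. Our observation is that two integrations close this gap: one lowers the size, and the other makes the inequality strict.

Both devices have precedents. The first is the calculation behind the eigenvalue law of a principal submatrix; see Baryshnikov [B] and Kuijlaars [Ku, Section 3]. The second is Gaussian smoothing, a standard tool in total positivity [K2]. We prove what we need of both, and of Pólya's criterion.

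Sections 2 and 3 contain the whole proof. Section 4 also reproves the companion result [FKK, Theorem 2.10]. The convolution formulas and group integral identities of [FKK] are separate results, which we neither use nor reprove.

## 2. Calculus with determinants

An everywhere differentiable function with integrable derivative is a primitive of that derivative [R, Theorem 7.21]. In particular, if $u$ is differentiable and $u,u'\in L^1(\mathbb R)$, then $u$ is bounded and $u(\pm\infty)=0$.

For bounded $\varphi_i$ and integrable $\psi_j$, expanding the determinants gives Andréief's identity
$$\det\Big[\int\varphi_i\psi_j\Big]_{i,j=1}^k=\int_{C_k}\det[\varphi_i(t_l)]\,\det[\psi_j(t_l)]\,dt.\tag{3}$$

Next, let $-\infty\le a_0<\dots<a_m\le\infty$, and let $U_1,\dots,U_m$ be primitives of integrable functions on $(a_0,a_m)$. Then
$$\det\big[\,1,\ U_1(a_i),\dots,U_m(a_i)\,\big]_{i=0}^m=\int_{a_0<t_1<a_1<\dots<t_m<a_m}\det[U_j'(t_i)]_{i,j=1}^m\,dt.\tag{4}$$
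Indeed, both sides equal $\det[U_j(a_i)-U_j(a_{i-1})]_{i,j=1}^m$. On the left, subtract consecutive rows. On the right, integrate row by row.

Write $\operatorname{Wr}(u_1,\dots,u_m)=\det[u_i^{(j-1)}]_{i,j=1}^m$ for the Wronskian.

**Lemma 2** (Pólya's criterion). *Let $u_1,\dots,u_k$ be smooth on $\mathbb R$, with $\operatorname{Wr}(u_1,\dots,u_m)>0$ everywhere for each $m\le k$. Then $\det[u_i(y_j)]>0$ for all $y\in C_k$.*

*Proof.* We use induction on $k$. The hypothesis for $m=1$ says that $u_1>0$, which settles $k=1$.

By Leibniz's rule, $\operatorname{Wr}(hu_1,\dots,hu_m)=h^m\operatorname{Wr}(u_1,\dots,u_m)$. So we may divide all the functions by $u_1$ and assume $u_1=1$. Then
$$\operatorname{Wr}(u_2',\dots,u_m')=\operatorname{Wr}(1,u_2,\dots,u_m)>0\qquad(2\le m\le k).$$
By induction, $\det[u_{j+1}'(t_i)]>0$ on $C_{k-1}$. Now apply (4) with $U_j=u_{j+1}$ at the points $y_1,\dots,y_k$. ∎

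For $x\in C_k$, the functions $u_i(y)=e^{x_iy}$ have Wronskians $\Delta(x_1,\dots,x_m)\,e^{(x_1+\dots+x_m)y}>0$. Hence
$$\det[e^{x_iy_j}]>0\qquad(x,y\in C_k).\tag{5}$$

## 3. Proof of Theorem 1

For a function $f$ on $\mathbb R$, put
$$f_j=(-1)^jf^{(j)},\qquad W_k^f(x)=\det[f_{j-1}(x_i)]_{i,j=1}^k .$$
The following statement has no moment assumptions. This is why it gives both parts of Theorem 1.

**Proposition 3.** *Let $f\ge0$, $f\neq0$, be $n-1$ times differentiable on $\mathbb R$, with $f_0,\dots,f_{n-1}\in L^1(\mathbb R)$. Then $W_n^f$ is nonzero on a subset of $C_n$ of positive measure, and the following are equivalent:*

- *(a) $W_n^f\ge0$ almost everywhere on $C_n$;*
- *(b) $f$ is $\mathrm{PF}_n$;*
- *(c) $W_n^f\ge0$ everywhere on $C_n$.*

*Proof.* **Step 1: lowering the size.** We claim that for $1\le k<n$ and $x\in C_k$,
$$\Big(\int_{\mathbb R}f\Big)\,W_k^f(x)=\int_{t_1<x_1<t_2<\dots<x_k<t_{k+1}}W_{k+1}^f(t)\,dt.\tag{6}$$
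Apply (4) at the points $-\infty,x_1,\dots,x_k,+\infty$ to the functions
$$\int_{-\infty}^tf,\quad -f_0(t),\quad\dots,\quad-f_{k-1}(t).$$
Their derivatives are $f_0,\dots,f_k$, so the right side of (4) is that of (6). On the left side of (4), the first row is $(1,0,\dots,0)$ and the last row is $(1,\int f,0,\dots,0)$. Expanding along these two rows gives
$$(-1)^k\Big(\int f\Big)\det[-f_{j-1}(x_i)]_{i,j=1}^k=\Big(\int f\Big)W_k^f(x).$$
This proves (6). Since $\int f>0$, it has two consequences.

- No $W_k^f$ with $k\le n$ vanishes almost everywhere on $C_k$. Otherwise repeated use of (6) would give $f=W_1^f=0$.
- If (a) holds, then $W_k^f\ge0$ almost everywhere on $C_k$ for every $k\le n$.

**Step 2: (a) implies (b).** For $\varepsilon>0$, let $g(x)=(2\pi\varepsilon)^{-1/2}e^{-x^2/(2\varepsilon)}$ and $F=g*f$. Then $F$ is smooth, and integration by parts gives $F_j=g*f_j$ for $j\le n-1$.

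The matrix $[g(x_i-t_l)]$ differs from $[e^{x_it_l/\varepsilon}]$ only by positive row and column factors. By (5), its determinant is positive for $x,t\in C_k$. So (3) and Step 1 give
$$W_k^F(x)=\int_{C_k}\det[g(x_i-t_l)]\,W_k^f(t)\,dt>0\qquad(x\in C_k,\ k\le n).$$

Now fix $k\le n$ and $x\in C_k$, and set $u_i(y)=F(x_i-y)$. For $m\le k$ and $y\in\mathbb R$,
$$\operatorname{Wr}(u_1,\dots,u_m)(y)=W_m^F(x_1-y,\dots,x_m-y)>0 .$$
By Lemma 2, $\det[F(x_i-y_j)]>0$ for all $y\in C_k$. As $\varepsilon\to0$ we have $F\to f$ pointwise, because $f$ is bounded and continuous. This proves (b).

**Step 3: (b) implies (c).** This is the usual passage from differences to derivatives, as in [K1]. For $h>0$, put $\delta_hf(x)=(f(x-h)-f(x))/h$. For $x\in C_n$, column operations and (b) give
$$\det[\delta_h^{\,j-1}f(x_i)]_{i,j=1}^n=h^{-n(n-1)/2}\det[f(x_i-(j-1)h)]_{i,j=1}^n\ge0 .$$
By Taylor's formula with Peano remainder, $\delta_h^{\,j}f\to f_j$ pointwise as $h\to0$, for each $j\le n-1$. This does not require continuity of $f^{(n-1)}$. Thus (c) holds.

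Finally, (c) trivially implies (a). ∎

*Proof of Theorem 1.* The function $P$ in (2) is symmetric. It is integrable by (1), since $|\Delta(a)|\le\prod_i(1+|a_i|)^{n-1}$. So $\omega$ gives rise to a Pólya ensemble exactly when $P$ is nonnegative and not almost everywhere zero.

*Part 1.* Here $P=\Delta\cdot W_n^\omega$, and $\Delta>0$ on $C_n$. Apply Proposition 3 to $f=\omega$.

*Part 2.* For a function $w$ on $(0,\infty)$, put $Tw(x)=e^{-x}w(e^{-x})$. The map $T$ preserves $L^1$ norms, and $-(Tw)'=T\big((1-D)w\big)$. Hence $f=T\omega$ satisfies
$$f_j=T\big((1-D)^j\omega\big)\in L^1(\mathbb R)\qquad(0\le j\le n-1),$$
so Proposition 3 applies to $f$.

Let $x\in C_n$ and $a_i=e^{-x_i}$. Since $(1-D)^j$ equals $(-1)^jD^j$ plus lower powers of $D$, column operations give
$$W_n^f(x)=(-1)^{n(n-1)/2}\,a_1\cdots a_n\,\det[D^{j-1}\omega(a_i)].$$
The $a_i$ are decreasing, so $(-1)^{n(n-1)/2}$ is also the sign of $\Delta(a)$. Therefore
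$$P(a)=\frac{|\Delta(a)|}{a_1\cdots a_n}\,W_n^f(x),$$
and Proposition 3 finishes the proof. ∎

Because (a) and (c) are equivalent, it does not matter whether the density is required to be nonnegative everywhere or almost everywhere.

## 4. The remaining matrix classes

For complex rectangular, Hermitian anti-symmetric and Hermitian anti-self-dual matrices, [FKK] define Pólya ensembles by (2) with
$$I=(0,\infty),\qquad D=\frac{d}{dx}\,x^{\nu+1}\,\frac{d}{dx}\,x^{-\nu}.$$
The parameter $\nu\in\mathbb N_0\cup\{\pm\frac12\}$ depends on the class. A weight $\omega\ge0$ is now admissible if it is $2(n-1)$ times differentiable, satisfies (1), and obeys
$$\lim_{x\to0}x^{\nu+1}\big(x^{-\nu}D^j\omega(x)\big)'=0\qquad(0\le j\le n-2).\tag{7}$$
The sufficient condition of [FKK] for these classes also needs no group integral. We follow the outline of their argument, with (5) in place of the Harish-Chandra–Itzykson–Zuber integral and a shorter check of (7). The proof works for every real $\nu>-1$.

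**Theorem 4** ([FKK, Theorem 2.10]). *Let $f\ne0$ be $\mathrm{PF}_n$, admissible for $H_2$, and supported in $[0,\infty)$. Then*
$$\omega(x)=\int_0^\infty\kappa(x,y)f(y)\,dy,\qquad \kappa(x,y)=\frac{x^\nu y^{-\nu-1}e^{-x/y}}{\Gamma(\nu+1)},$$
*is admissible and gives rise to a Pólya ensemble with parameter $\nu$.*

*Proof.* The kernel $\kappa$ and each of its $x$-derivatives are bounded in $y$, locally uniformly in $x>0$. So $\omega$ is smooth, and clearly $\omega\geq 0$. Direct differentiation gives
$$D_x\kappa=\Big(\frac{x}{y^2}-\frac{\nu+1}{y}\Big)\kappa=\partial_y\kappa .$$
Also $\kappa\to0$ as $y\to0$ and as $y\to\infty$. Integration by parts therefore yields
$$D^j\omega(x)=\int_0^\infty\kappa(x,y)f_j(y)\,dy\qquad(0\le j\le n-1).\tag{8}$$

For $s\ge0$, the integral $\int_0^\infty x^s\kappa(x,y)\,dx$ is a constant times $y^s$. So (8) and the moment conditions on the $f_j$ give (1).

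For $j\le n-2$, the function $f_j$ is bounded and continuous, and $f_j(0)=0$ by the support condition. Substituting $u=x/y$ and using dominated convergence, we get
$$x^{\nu+1}\big(x^{-\nu}D^j\omega(x)\big)'=-\frac1{\Gamma(\nu+1)}\int_0^\infty u^\nu e^{-u}f_j(x/u)\,du\longrightarrow0\qquad(x\to0).$$
This is (7).

Finally, let $0<x_1<\dots<x_n$. By (8) and (3),
$$\det[D^{j-1}\omega(x_i)]=\int_{0<y_1<\dots<y_n}\det[\kappa(x_i,y_l)]\,W_n^f(y)\,dy .$$
The first factor in the integrand is positive by (5), because $-1/y$ is increasing. The second vanishes when $y_1<0$, so by Proposition 3 it is nonnegative and not almost everywhere zero on the domain of integration. Hence the integral is positive.

Thus the symmetric, integrable function $P$ is positive whenever its arguments are distinct, and it can be normalized to a probability density. ∎

## References

[B] Yu. Baryshnikov, *GUEs and queues*, Probab. Theory Related Fields 119 (2001), 256–274.

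[FKK] Y.-P. Förster, M. Kieburg and H. Kösters, *Polynomial ensembles and Pólya frequency functions*, arXiv:1710.08794.

[K1] S. Karlin, *Pólya type distributions, II*, Ann. Math. Statist. 28 (1957), 281–308.

[K2] S. Karlin, *Total Positivity*, Vol. I, Stanford University Press, 1968.

[Kh] A. Khare, *Multiply positive functions, critical exponent phenomena, and the Jain–Karlin–Schoenberg kernel*, arXiv:2008.05121.

[Ku] A. B. J. Kuijlaars, *Transformations of polynomial ensembles*, arXiv:1501.05506.

[OV] G. Olshanski and A. Vershik, *Ergodic unitarily invariant measures on the space of infinite Hermitian matrices*, Amer. Math. Soc. Transl. Ser. 2, 175 (1996), 137–175.

[Pi] D. Pickrell, *Mackey analysis of infinite classical motion groups*, Pacific J. Math. 150 (1991), 139–166.

[Po] G. Pólya, *On the mean-value theorem corresponding to a given linear homogeneous differential equation*, Trans. Amer. Math. Soc. 24 (1922), 312–324.

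[R] W. Rudin, *Real and Complex Analysis*, 3rd ed., McGraw-Hill, 1987.

[S] S. Sra, *On some positivity properties of the Riemann Ξ function*, arXiv:2611.02944.
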